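# Control of chaos across resonances in Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth control term which makes a nearly integrable Hamiltonian $H_0+\epsilon V$ completely integrable on the whole phase space, resonances included, for any number of degrees of freedom. The control is concentrated near double resonances, and its mean amplitude is of order $\epsilon^2$. For three or more degrees of freedom, convex $H_0$ and generic $V$, we prove that no control with the same regularity can remove chaos at a lower order. The construction is applied to forced pendulum models.

## I. Introduction

Let $H_0(A)+\epsilon V(A,\varphi)$ be a perturbation of an integrable Hamiltonian with frequencies $\omega=\nabla H_0$. To control this system is to remove its chaos by adding a term $f$ that costs much less than the trivial choice $-\epsilon V$.

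Ciraolo, Chandre, Lima, Vittot and Pettini [1], following Vittot [2], gave an explicit term of order $\epsilon^2$ for which $H_0+\epsilon V+f$ is integrable. This term contains the denominators $k\cdot\omega(A)$. When $\omega$ depends on the actions, they vanish on hypersurfaces, which are dense for a typical $V$. Already the leading part of $f$ has double poles there. The control is thus singular in the very places where chaos originates.

This article removes that restriction and determines the cost of doing so.

1. For every smooth $V$, in any dimension, an explicit smooth control makes the system Liouville integrable, with zero topological entropy, on the whole phase space (Proposition 1).
2. For nondegenerate $H_0$, this control satisfies $\|f\|_{L^q}\le C\epsilon^{1+1/q}$ for $1\le q\le\infty$ on bounded regions. In particular its mean amplitude is $O(\epsilon^2)$. It can be made smaller than any prescribed power of $\epsilon$ outside a set of measure $O(\epsilon^{1-a})$, for any $a>0$ (Proposition 2).
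3. All these $L^q$ orders are optimal for at least three degrees of freedom, convex $H_0$ and an open dense set of $V$, among controls that vary no faster than on the scale of the resonances (Proposition 3).

The idea is to keep the islands of simple resonances, which are integrable. Their zones are pinched off wherever two of them meet, and the control pays essentially for this pinching.

## II. Control theory across resonances

The phase space is $\mathbb R^n\times\mathbb T^n$, with $n\ge2$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. We assume that $H_0$ is smooth, with bounded derivatives of each order $\ge2$. We take $V$ in the space $C_b^\infty$ of smooth functions whose derivatives of each order $\ge 0$ are bounded. Data given near a closed ball of actions can be extended to this form. Constants $c,C>0$ never depend on $\epsilon\in(0,1]$.

Put $m=2n+4$ and $\hat k=k/|k|$ for $k\in\mathbb Z^n\setminus\{0\}$. We define
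$$
\nu_k=\max\Big(|k|^m,\ \frac{|\hat k\cdot\omega(A)|}{\sqrt\epsilon}\Big),\qquad
\Lambda(A)=\min\Big(\epsilon^{-1/2},\ \min_{k\nparallel l}\max(\nu_k,\nu_l)\Big).
$$
Then $1\le\Lambda\le\epsilon^{-1/2}$. The function $\Lambda$ measures the distance to the double resonances in units of $\sqrt\epsilon$, with high orders discounted. By definition,
$$
\text{all the }k\text{ such that }\nu_k(A)<\Lambda(A)\text{ are parallel.}\tag{1}
$$

We work with $y=A/\sqrt\epsilon$ and set $h=H_0/\epsilon$, $W=V$, $F=f/\epsilon$ and $\Omega=\nabla_yh=\omega/\sqrt\epsilon$. Up to a constant change of time, the controlled flow is that of $h+W+F$ for the bracket
$$
\{G\}a=\{G,a\}=\partial_yG\cdot\partial_\varphi a-\partial_\varphi G\cdot\partial_ya .
$$
The operator $e^{t\{G\}}$ is composition with the flow of $G$. Since $\sqrt\epsilon\le\Lambda^{-1}$, we have
$$
|\partial_y^\alpha\Omega|\le C_\alpha\Lambda^{1-|\alpha|}\qquad(|\alpha|\ge1).\tag{2}
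$$
In particular $\Lambda$ is Lipschitz in $y$, with a constant $b\ge1$ independent of $\epsilon$.

**Lemma 1:** *There is a smooth function $\rho(y)$ with $c\Lambda\le\rho\le\Lambda/2$ and $|\partial^\alpha\rho|\le C_\alpha\Lambda^{1-|\alpha|}$.*

*Proof.* This is the usual regularization of a distance function. Take a smooth $\psi\ge0$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Set
$$
\rho(y)=c_0\int\Lambda(y')^{1-n}\,\psi\Big(\frac{2b(y-y')}{\Lambda(y')}\Big)dy'.
$$
On the support of the integrand, $\frac23\Lambda(y)\le\Lambda(y')\le2\Lambda(y)$ and $|y-y'|\le\Lambda(y)/b$. Differentiation under the integral gives the upper bounds, for $c_0$ small. The region $|y-y'|\le\Lambda(y)/8b$, where the factor $\psi$ equals $1$, gives the lower bound. ∎

Let $\mathcal S^j$ be the set of $\epsilon$-dependent smooth functions such that
$$
|\partial_y^\alpha\partial_\varphi^\beta a|\le C_{\alpha\beta}\Lambda^{-j-|\alpha|}\quad\text{for all }\alpha,\beta .
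$$
Equivalently, the Fourier coefficients obey $|\partial^\alpha a_k|\le C_{\alpha r}(1+|k|)^{-r}\Lambda^{-j-|\alpha|}$ for all $\alpha,r$. We have $W\in\mathcal S^0$ and $\{\mathcal S^i,\mathcal S^j\}\subset\mathcal S^{i+j+1}$.

Fix a smooth even function $\chi$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. With $u_k=\hat k\cdot\Omega/\rho$, we introduce smooth versions of the operators of [1], together with a truncation:
$$
\Gamma a=\sum_{k\ne0}\frac{1-\chi(u_k)}{ik\cdot\Omega}\,a_ke^{ik\cdot\varphi},\qquad
\mathcal Ra=a_0+\sum_{k\ne0}\chi(u_k)\,a_ke^{ik\cdot\varphi},
$$
$$
\mathcal Ta=a_0+\sum_{k\ne0}\chi\big(|k|^m/\rho\big)\,a_ke^{ik\cdot\varphi}.
$$
They preserve real functions, and $\{h\}\Gamma=1-\mathcal R$. The control term of [1,2] corresponds to the map
$$
\mathcal F(a)=e^{-\{\Gamma a\}}(h+\mathcal Ra)-h-a .
$$

**Lemma 2:**

*(a) $\mathcal R$ maps $\mathcal S^j$ to $\mathcal S^j$, and $\Gamma$ maps $\mathcal S^j$ to $\mathcal S^{j+1}$. The operator $1-\mathcal T$ maps $\mathcal S^0$ to every $\mathcal S^j$.*

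*(b) For real $G\in\mathcal S^1$, the operator $e^{t\{G\}}$ maps $\mathcal S^j$ to $\mathcal S^j$, uniformly for $|t|\le1$.*

*(c) If $a,a'\in\mathcal S^0$ are real and $a-a'\in\mathcal S^j$, then $\mathcal F(a)-\mathcal F(a')\in\mathcal S^{j+2}$.*

*Proof.* (a) By (2) and Lemma 1, $|\partial^\alpha u_k|\le C_\alpha(1+|u_k|)\Lambda^{-|\alpha|}$ uniformly in $k$. Hence $g(u_k)\in\mathcal S^0$, uniformly in $k$, whenever $|g^{(r)}(u)|\le C_r(1+|u|)^{-r}$ for all $r$. This applies to $\chi$ and to $g(u)=(1-\chi(u))/u$. The multiplier of $\Gamma$ is $g(u_k)/(i|k|\rho)$, so the first two claims follow.

The multiplier of $1-\mathcal T$ is also uniformly in $\mathcal S^0$. It vanishes unless $|k|^m\ge\rho/2$, and then $|k|^{-mj}\le C_j\Lambda^{-j}$. This gives the third claim.

(b) The vector field of $G$ is bounded, so $y$ moves by at most $C$. Since $\Lambda$ is Lipschitz and at least $1$, it stays comparable to its initial value $\lambda$. In the coordinates $(y/\lambda,\varphi)$, all derivatives of the vector field are therefore bounded along the trajectory. By the variational equations, so are the derivatives of the flow at the initial point. The chain rule concludes.

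(c) Let $G=\Gamma a\in\mathcal S^1$. Since $\{h,G\}=(1-\mathcal R)a$,
$$
\mathcal F(a)=\int_0^1e^{-t\{G\}}(1-\mathcal R)a\,dt+e^{-\{G\}}\mathcal Ra-a .\tag{3}
$$
The operator $\{G\}$ raises the index by two. Taylor's formula with integral remainder and (b) give, for every $r$,
$$
\mathcal F(a)-\sum_{s=1}^{r-1}\frac{(-1)^s}{(s+1)!}\{\Gamma a\}^s(s\mathcal R+1)a\ \in\ \mathcal S^{2r}.\tag{4}
$$
Choose $2r\ge j+2$. Each term of the sum is multilinear in $a$. Replacing one of its arguments by an element of $\mathcal S^j$ puts it in $\mathcal S^{j+2s}$. ∎

We now define the control. Fix an integer $N\ge1$ and compute recursively
$$
a_1=W,\qquad a_{j+1}=W-\mathcal F(a_j),
$$
where the index now labels the iterates. With $w(y)=e^{-|y|^2}$, set
$$
G=\Gamma a_N,\qquad Z=\mathcal T\mathcal Ra_N+\sigma w,\qquad F=e^{-\{G\}}(h+Z)-h-W .\tag{5}
$$
The number $\sigma\in(0,e^{-1/\epsilon})$ serves only to make the integrals independent. All but countably many values will do.

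**Proposition 1:** *The control term $f=\epsilon F$ has the following properties.*

*(i) It is smooth on $\mathbb R^n\times\mathbb T^n$, and*
$$
|\partial_A^\alpha\partial_\varphi^\beta f|\le C_{\alpha\beta}\,\epsilon^{1-|\alpha|/2}\,\Lambda(A)^{-2N-|\alpha|}.
$$
*The constants depend only on $n$, $N$ and the bounds on $H_0$ and $V$.*

*(ii) The Hamiltonian $H_0+\epsilon V+f$ has $n$ smooth integrals in involution, including itself. They are independent on an open set of full measure.*

*(iii) Every recurrent trajectory is quasi-periodic, and the topological entropy vanishes on every compact invariant set. If $H_0$ is uniformly convex, every trajectory satisfies $|A(t)-A(0)|\le C\sqrt\epsilon$ for all $t$.*

*Proof.* (i) Since $\mathcal F(0)=0$, Lemma 2(c) gives by induction $a_j\in\mathcal S^0$ and $a_j-a_{j+1}\in\mathcal S^{2j}$. Moreover,
$$
F=(a_N-a_{N+1})+e^{-\{G\}}\big[(\mathcal T-1)\mathcal Ra_N+\sigma w\big].
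$$
The bracket lies in every $\mathcal S^j$, so $F\in\mathcal S^{2N}$. This is (i).

(ii) By (5), the controlled Hamiltonian is canonically conjugate to $h+Z$. A harmonic $k\neq0$ is present in $Z$ at $y$ only if $\nu_k(y)\le\rho(y)$. Grouping the harmonics along primitive vectors $\ell$, taken up to sign, we get
$$
Z=Z_0(y)+\sum_\ell Z_\ell(y,\ell\cdot\varphi),
$$
where $Z_\ell$ vanishes outside $D_\ell=\{y:\nu_\ell\le\Lambda/2\}$. Only finitely many of these closed sets are nonempty, and *they are pairwise disjoint* by (1).

For each nonempty $D_\ell$, choose a smooth function $\chi_\ell:\mathbb R^n\to[0,1]$ equal to $1$ near $D_\ell$, in such a way that the supports are disjoint. Choose also a linear map $L_\ell:\mathbb R^n\to\mathbb R^{n-1}$ with kernel $\mathbb R\ell$. Put $\chi_0=1-\sum\chi_\ell$ and
$$
\Psi(y)=\chi_0(y)X(y)+\sum_\ell\chi_\ell(y)L_\ell y ,
$$
where $X:\mathbb R^n\to\mathbb R^{n-1}$ is affine. The components of $\Psi$ commute with each other. They commute with $h+Z$, because $\partial_\varphi Z$ is parallel to $\ell$ on $D_\ell$ and vanishes outside the zones.

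To prove independence, consider $\Delta(y)=\det(\nabla w,\nabla\Psi_1,\dots,\nabla\Psi_{n-1})$.

- Where $\chi_0=0$, one $\chi_\ell$ attains its maximum $1$, so $D\Psi=L_\ell$. There $\Delta\ne0$ unless $\ell\cdot\nabla w=0$, which holds only on a null set.
- Where $\chi_0\ne0$, the affine map $X\mapsto D\Psi(y)$ is onto. So $\Delta(y)$ is a nonzero polynomial in $X$ whenever $\nabla w(y)\ne0$.

By Fubini's theorem we can fix $X$ so that $\Delta\neq0$ almost everywhere. Now
$$
\det\big(\partial_y(h+Z),\nabla\Psi_1,\dots,\nabla\Psi_{n-1}\big)=\Delta_0(y,\varphi)+\sigma\Delta(y),
$$
with $\Delta_0$ independent of $\sigma$. For distinct $\sigma$, the zero sets of this function are disjoint within $\{\Delta\ne0\}$. All but countably many of them are therefore null.

(iii) For $h+Z$, the vector $y$ is constant outside the zones, where the flow is linear. Hence each $D_\ell\times\mathbb T^n$ is invariant. On it the Hamiltonian depends on the single angle $\ell\cdot\varphi$. After a unimodular change of angles, $n-1$ actions are constant and the remaining conjugate pair follows an autonomous system with one degree of freedom.

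A recurrent trajectory of that system is an equilibrium or is periodic, since near a regular point a level set is a single arc of a trajectory. The full motion above it is quasi-periodic. Thus every ergodic invariant probability measure has zero entropy, and the variational principle gives zero topological entropy.

Finally, $y(t)$ sweeps a segment on which $h$ oscillates by at most $2\sup|Z|\le C$. If $h$ is uniformly convex, this segment has bounded length. The conjugacy also moves $y$ by a bounded amount. ∎

To measure the control, fix a ball $B$ of actions and assume that
$$
\text{for }A\in\overline B,\text{ no }\xi\ne0\text{ satisfies both }\omega(A)\cdot\xi=0\text{ and }D^2H_0(A)\xi=0 .\tag{6}
$$
Either Kolmogorov or isoenergetic nondegeneracy implies (6).

**Proposition 2:** *Under (6), and for $N\ge2$,*
$$
\|f\|_{L^q(B\times\mathbb T^n)}\le C\epsilon^{1+1/q}\qquad(1\le q\le\infty).
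$$
*For every $r>0$, the subset of $B\times\mathbb T^n$ where $|f|>\epsilon^{1+r}$ has measure at most $C\epsilon^{1-3r/(2N)}$.*

*Proof.* Let $\omega_\Pi$ be the orthogonal projection of $\omega$ on a two-dimensional plane $\Pi$. If $\omega_\Pi(A)=0$, then $D^2H_0(A)$ is injective on $\Pi$ by (6). Since the Hessian is symmetric, $\omega_\Pi$ is a submersion at $A$. By compactness of $\overline B$ and of the set of planes,
$$
\operatorname{meas}\{A\in B:|\omega_\Pi(A)|\le d\}\le Cd^2
$$
uniformly in $\Pi$ and $d>0$.

Suppose that $\Lambda(A)\le s<\epsilon^{-1/2}$. Then there are independent $k,l$, of norm at most $s^{1/m}$, with $|\hat k\cdot\omega|,|\hat l\cdot\omega|\le\sqrt\epsilon\,s$. The sine of their angle is at least $1/(|k||l|)$. For the plane they span, it follows that
$$
|\omega_\Pi(A)|\le2\sqrt\epsilon\,s^{1+2/m}.\tag{7}
$$
There are at most $Cs^{2n/m}$ such pairs. Since $m=2n+4$,
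$$
\operatorname{meas}\{A\in B:\Lambda(A)\le s\}\le C\epsilon s^3 .
$$
This bound is trivially true for $s\ge\epsilon^{-1/2}$ as well. Summing over dyadic values of $s$ gives $\int_B\Lambda^{-4}dA\le C\epsilon$. Both claims now follow from $|f|\le C\epsilon\Lambda^{-2N}$. ∎

Two steps of the recursion are thus enough to reach the mean order $\epsilon^2$. By (4), one may even replace $a_2$ in (5) by the closed expression $W+\frac12\{\Gamma W,(1+\mathcal R)W\}$.

More is gained in the case where the control of [1] is regular, namely $V=\{H_0,S\}$ with $S\in C_b^\infty$ (in the original variables). Then
$$
e^{\epsilon\{S\}}(H_0+\epsilon V)=H_0+\epsilon^2\int_0^1t\,e^{t\epsilon\{S\}}\{S,V\}\,dt ,
$$
and the integral is bounded in $C_b^\infty$. Apply Propositions 1 and 2 with $\epsilon^2$ in place of $\epsilon$, and transform back. For small $\epsilon$, the resulting control has maximum $O(\epsilon^2)$, as in [1], but mean amplitude $O(\epsilon^4)$.

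*Remark:* Several earlier results are related to these.

- The localized control of [3] restores isolated tori. KAM theory gives integrability on a Cantor set whose complement has measure $O(\sqrt\epsilon)$ [4]. A control of amplitude $\epsilon$ on that complement would have mean $\epsilon^{3/2}$.
- Corsi and Kaloshin [5] consider special potentials on $\mathbb T^2$ that are integrable in a cone of momenta. Treschev [6] makes a Hamiltonian globally integrable by an analytic term that vanishes to high order at a non-resonant equilibrium.
- The closest picture of phase space is that of Biasco and Chierchia [7], motivated by a conjecture in [8]. For generic analytic natural systems, they remove a neighbourhood of the double resonances of measure $O(\epsilon|\log\epsilon|^\gamma)$. They cover the rest by zones, in each of which the system is very close to an integrable one. Proposition 1 provides a single global integrable Hamiltonian, with no logarithm and no genericity assumption.

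The series (4) and the idea of inverting $a\mapsto a+\mathcal F(a)$ come from [2]. Smooth cut-offs in $\Gamma$ and $\mathcal R$ were used in [9–11]. The new ingredient here is to tie both their width and the Fourier truncation to $\Lambda$, which makes the zones disjoint.

## III. Optimality of the control

Resonances have width of order $\sqrt\epsilon$ in the actions. We compare our control with all smooth terms that vary no faster than on this scale:
$$
|\partial_A^\alpha\partial_\varphi^\beta f|\le M\epsilon^{1-|\alpha|/2}\quad\text{on }B\times\mathbb T^n,\qquad|\alpha|+|\beta|\le3 .\tag{8}
$$
Both $-\epsilon V$ and the control of Proposition 1 satisfy (8).

**Proposition 3:** *Let $n\ge3$, let $H_0$ be uniformly convex, and let $B$ be an open ball. There is a set $\mathcal U\subset C_b^\infty$, open for the uniform norm and dense for the $C_b^\infty$ topology, with the following property.*

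*For $V\in\mathcal U$ and $M>0$ there are $c,\epsilon_0>0$ such that, if $\epsilon<\epsilon_0$, if $f$ satisfies (8), and if $H_0+\epsilon V+f$ has zero topological entropy on every compact invariant subset of $B\times\mathbb T^n$, then*
$$
\operatorname{meas}\{(A,\varphi)\in B\times\mathbb T^n:|f|\ge c\epsilon\}\ge c\epsilon .
$$
*In particular $\|f\|_{L^q(B\times\mathbb T^n)}\ge c'\epsilon^{1+1/q}$ for $1\le q\le\infty$.*

Persistence of a horseshoe in the averaged system does not suffice here, because trajectories might drift away along the resonance. We use instead a variational mechanism which also confines them. It adapts the "big bump" argument for geodesics on $\mathbb T^2$ [12–14] to a system with additional fast angles. Write $\varphi=(x,z)\in\mathbb T^2\times\mathbb T^{n-2}$.

**Lemma 3:** *For each $\kappa\ge1$ there are $\delta\in(0,1)$ and a smooth function $U:\mathbb T^2\to[0,1]$ with the following property. Let $\mathcal H(y,\varphi)$ be smooth, with $\partial_y^2\mathcal H>0$ and $|\partial_\varphi\mathcal H|\le K(1+|y|)$. Suppose that, for some $\varpi\in\{0\}\times\mathbb R^{n-2}$,*
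$$
\frac{|y|^2}{4\kappa}-3\delta^2\le\mathcal H-\varpi\cdot y+U(x)\le\frac{\kappa|y|^2}4-\delta^2 .\tag{9}
$$
*Then $\mathcal H$ has positive topological entropy on a compact invariant subset of $\{|y|\le R_0\}$, where $R_0$ depends only on $n,\kappa,K$.*

*Proof.* Let $r$ be the distance from $x$ to $0$ in $\mathbb T^2$. Take $U=1$ for $r\le2$ and $U=0$ for $r\ge2+\delta$, with $\delta$ fixed below. The Legendre transform $\mathcal L$ of $\mathcal H$ is a Tonelli Lagrangian. With $u=\dot\varphi-\varpi$, it satisfies
$$
\kappa^{-1}|u|^2+U+\delta^2\le\mathcal L\le\kappa|u|^2+U+3\delta^2 .\tag{10}
$$

*Minimizers.* The two coordinate circles through $x_0=(\pi,\pi)$ freely generate the fundamental group of $\mathbb T^2\setminus\{0\}$. Fix one of the $2^J$ words of length $J$ in these generators, without inverses. We minimize $\int_0^T\mathcal L\,dt$ over all $T>0$ and all curves with $r\ge1$ whose component $x$ is a loop at $x_0$ representing this word. The endpoints of $z$ are free.

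Following the circles at speed $\delta$, with $\dot z=\varpi$, costs at most $2\pi(\kappa+3)\delta J$. Every admissible loop has length at least $J$. By (10) and the Cauchy–Schwarz inequality, curves of no greater cost have $cJ\le T\le CJ$. After reparametrization on $[0,1]$ they are bounded in $H^1$. The constraints are closed under uniform limits, and the action is lower semicontinuous by convexity. So a minimizer exists.

*The minimizer avoids $r=1$.* Otherwise, take a maximal arc in $\{r\le2\}$ that touches $r=1$. Let $\Theta$ be the increment of the polar angle along it. Its length in $x$ is at least $\max(2,|\Theta|)$. On this arc $\mathcal L\ge2\kappa^{-1/2}|\dot x|$, so its action is at least $\kappa^{-1/2}(2+|\Theta|)$.

Replace it by the following four pieces, with $\dot z=\varpi$ except in the third.

1. Move radially to $r=2+\delta$ at unit speed.
2. Turn through the angle $\Theta$ on that circle at speed $\delta$.
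3. Keep $x$ fixed for a time $\pi\sqrt n/\delta$, with a constant $u$ of norm at most $\delta$. Choose $u$ so that the fourth piece ends at the original value of $z$ in $\mathbb T^{n-2}$.
4. Return radially to $r=2$ at unit speed.

The homotopy class is unchanged. The rest of the curve is only shifted in time, which does not change its action. By (10), the new pieces cost at most $C(n,\kappa)\delta(1+|\Theta|)$. For $\delta$ small this contradicts minimality.

The minimizer therefore also minimizes among all uniformly close curves with the same endpoints and duration. By Tonelli's regularity theorem [15], it is a trajectory.

*Confinement.* Let $J$ be large, so that $T\ge1$. On any unit time interval put $I=\int|u|^2dt$. The action there is at least $I/\kappa$, and the path of $x$ has length at most $\sqrt I$. We may instead traverse that path at unit speed, with $\dot z=\varpi$, and then spend one unit of time correcting $z$. This costs at most $C(n,\kappa)(1+\sqrt I)$. Hence $I\le C(n,\kappa)$, and $|u|$ is bounded at some time of the interval.

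The identity $\mathcal L=y\cdot\dot\varphi-\mathcal H$, with (9) and (10), gives $|y|^2/4\kappa\le|y||u|+3$. So $|y|$ is bounded at that time. Since $|\dot y|\le K(1+|y|)$, we obtain $|y|\le R_0$ along the whole trajectory.

*Entropy.* Choose $\tau>0$, independent of $J$, such that $x$ moves by less than $1/2$ in time $\tau$ within $\{|y|\le R_0\}$. At least $c\,2^J/J$ of the minimizers have durations in a common interval $[T_J,T_J+\tau]$.

If the components $x$ of two of them stayed within distance $1/2$ on $[0,T_J]$, their loops would be homotopic in $\mathbb T^2\setminus\{0\}$. Their initial points therefore form a $(T_J,1/2)$-separated set, with $cJ\le T_J\le CJ$.

Average uniformly over these trajectory segments. By the standard construction in the proof of the variational principle [16, §4.5], some weak limit is an invariant measure whose entropy is at least the exponential growth rate of the separated sets. This rate is positive, and the measure is supported in $\{|y|\le R_0\}$. ∎

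*Proof of Proposition 3.*

*The set $\mathcal U$.* In any coordinates obtained by a unimodular change of angles, choose $\kappa_1\ge1$ with $\kappa_1^{-1}\le D^2H_0\le\kappa_1$. Let $\delta$ and $U$ be given by Lemma 3 for $\kappa=8\kappa_1$. We say that $V\in\mathcal U$ if, in some such coordinates, there are:

- a point $A_*\in B$ with $\omega(A_*)\in\{0\}\times\mathbb R^{n-2}$;
- a real trigonometric polynomial $P$ whose harmonics all satisfy $k\cdot\omega(A_*)\ne0$;
- numbers $v_0$ and $\eta>0$ such that
$$
\sup_\varphi|V(A_*,\varphi)-v_0-P(\varphi)+\eta U(x)|<\eta\delta^2/8 .
$$

This condition is open for the uniform norm.

For density, approximate $V$ by a Fourier truncation $V'$ of order $d$. The open set $\omega(B)$ contains a rational vector $\omega(A_*)$ orthogonal to no $k$ with $0<|k|\le d$. A unimodular change of angles makes it parallel to the last axis, so its first two components vanish because $n\ge3$. Then $V'-\eta U(x)\in\mathcal U$ for every $\eta>0$, and we let $\eta\to0$.

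*Reduction to Lemma 3.* Let $V\in\mathcal U$. After subtracting a constant and rescaling $\epsilon$, we may take $v_0=0$ and $\eta=1$. Choose a ball $B'\subset B$ around $A_*$ on which $|V-P+U|\le\delta^2/4$, and on which the divisors $|k\cdot\omega|$ of $P$ are bounded below. The set
$$
\mathcal M=\{A:\omega(A)\in\{0\}\times\mathbb R^{n-2}\}
$$
is a manifold of dimension $n-2$.

We claim that there are $R,\delta_1>0$ such that, for small $\epsilon$ and every $A_1\in\mathcal M$ in the ball concentric to $B'$ with half its radius,
$$
\sup\big\{|f(A,\varphi)|:\ |A-A_1|\le(R+3)\sqrt\epsilon\big\}>\delta_1\epsilon .\tag{11}
$$

Suppose that (11) fails. Multiply $f$ by a fixed cut-off function of $(A-A_1)/\sqrt\epsilon$, equal to $1$ up to radius $R+2$ and supported within radius $R+3$. Call the result $\tilde f$. By (8) and interpolation, the $C^2$ norm of $\tilde f/\epsilon$ in the variables $(A/\sqrt\epsilon,\varphi)$ is $O(\delta_1^{1/3})$. Once $R$ is fixed, we choose $\delta_1$ so that this norm is less than $\min(\delta^2/4,1/(2n\kappa_1))$.

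Solve $\omega(A_1)\cdot\nabla S=-P$. The derivatives of $S$ are bounded uniformly in $A_1$. The substitution
$$
A=A_1+\sqrt\epsilon\,y+\epsilon\nabla S(\varphi)
$$
is canonical up to a constant factor. Up to a change of time and an additive constant, it transforms $H_0+\epsilon V+\tilde f$ into
$$
\mathcal H=\varpi\cdot y+Q(y+\sqrt\epsilon\,\nabla S)-U(x)-2\delta^2+\mathcal E .
$$
Here $\varpi=\omega(A_1)/\sqrt\epsilon$ and $\mathcal E=V-P+U+\tilde f/\epsilon$. The function $Q$ is the rescaled second-order Taylor remainder of $H_0$, so $|\xi|^2/2\kappa_1\le Q(\xi)\le\kappa_1|\xi|^2/2$.

For small $\epsilon$ we have $\partial_y^2\mathcal H>0$. We also have $|\mathcal E|\le M_1$ and $|\partial_\varphi\mathcal H|\le K(1+|y|)$, with $M_1$ and $K$ depending only on $H_0$ and $V$. Fix $R\ge R_0$ with $R^2\ge8\kappa_1M_1$. Since $|\mathcal E|\le\delta^2/2$ for $|y|\le R$, we get everywhere
$$
|\mathcal E|\le\frac{\delta^2}2+\frac{|y|^2}{8\kappa_1},\qquad
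\frac{|y|^2}{4\kappa_1}-C\epsilon\le Q(y+\sqrt\epsilon\,\nabla S)\le\kappa_1|y|^2+C\epsilon .
$$
Thus (9) holds for small $\epsilon$. Lemma 3 gives a compact invariant set of positive entropy in $\{|y|\le R_0\}$, near which $\tilde f=f$. This contradiction proves (11).

*Counting.* We can place $c\,\epsilon^{-(n-2)/2}$ disjoint balls of radius $(R+4)\sqrt\epsilon$ in $B'$, centred at such points $A_1$. By (11) and the first-order bounds in (8), above each ball $|f|\ge\delta_1\epsilon/2$ on a set of measure at least $c\,\epsilon^{n/2}$. The total measure is at least $c\epsilon$. ∎

## IV. Application to forced pendulum models

The example of [1], in autonomous form, is
$$
H=\tfrac12p^2+E+\epsilon\,[\cos x+\cos(x-t)] .
$$
The control found there has double poles at the primary resonances $p=0$ and $p=1$.

Here $\omega=(p,1)$, so $\Lambda$ and $\rho$ do not depend on $E$. We take $w=e^{-p^2/\epsilon}$ in (5). This is allowed because the only $\ell$ with $\ell\cdot\nabla w\equiv0$ is $(0,1)$, and its zone is empty. By (3) and (5), $f$ is then a function of $(p,x,t)$ alone.

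Since $n=2$, $m=8$ and $|\omega|\ge1$, inequality (7) gives $\Lambda\ge\frac12\epsilon^{-2/5}$ everywhere. Therefore
$$
\sup|f|\le C_N\,\epsilon^{1+4N/5}
$$
on the whole phase space. With $N=2$ the control is already $O(\epsilon^{13/5})$, including inside the primary islands.

Double resonances appear when two pendula are coupled, as in
$$
H=\tfrac12(p_1^2+p_2^2)+E+\epsilon\,[\cos x_1+\cos x_2+\cos(x_1+x_2-t)] .
$$
The leading term of the control of [1] has double poles on the lines $p_1=0$, $p_2=0$ and $p_1+p_2=1$. Its mean amplitude over any neighbourhood of a point of these lines is infinite.

The kernel of the Hessian is the $E$ direction, which is not orthogonal to $\omega=(p_1,p_2,1)$, so (6) holds. With $w=e^{-|p|^2/\epsilon}$ and $N=2$, formula (5) gives a smooth control, independent of $E$. It makes this model completely integrable, and its mean amplitude is $O(\epsilon^2)$ on every bounded region.

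## V. Conclusion

Complete integrability can be restored across all resonances, in any dimension, by an explicit control of mean amplitude $O(\epsilon^2)$. For generic perturbations of convex systems with at least three degrees of freedom, the least $L^q$ size of a control that satisfies (8), with $M$ large enough, and removes chaos is exactly of order $\epsilon^{1+1/q}$. The order $\epsilon^2$ of [1] therefore extends to the whole phase space in the mean, and cannot extend to it in the maximum norm.

The control obtained here is smooth rather than analytic, and it depends on the actions. The lower bound does not cover non-convex $H_0$ or controls that violate (8).
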